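\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Class}{\mathcal X}
\newcommand{\Xp}{\mathbb X^+}

\title{Rational surgeries and small triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a null-homologous knot in a closed, oriented three-manifold.
Ozsv\'ath and Szab\'o computed the Heegaard Floer homology of rational
surgeries along $K$ from a mapping cone built out of the knot Floer
complex. We give a short proof of their formula, over the integers and
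for all $\SpinC$ structures. The attaching circles are drawn so that the
generators of the complexes being compared cancel in pairs, along small
triangles. The same argument gives the formula for Morse surgery on a
rationally null-homologous knot.
\end{abstract}

\maketitle

\section{Introduction}

A null-homologous knot $K$ in a closed, oriented three-manifold $Y$
induces a filtration on the Heegaard Floer complex of $Y$,
see~\cite{HolDisk}, \cite{Knots}, \cite{Rasmussen}. Ozsv\'ath and Szab\'o
showed how to recover from it the Floer homology of integral
surgeries~\cite{IntSurg} and of rational surgeries~\cite{RatSurg} along
$K$. Our purpose is to prove the rational surgery formula directly from
a Heegaard diagram.

We begin with the statement. Fix $\spinc\in\SpinC(Y)$. The knot complex
$C$ has generators $[\x,k,l]$, where $\x$ is an intersection point
representing $\spinc$ and $l-k$ is its Alexander grading $A(\x)$. A disk
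$\phi$ lowers $k$ by $n_w(\phi)$ and $l$ by $n_z(\phi)$. Consider the
quotient complexes
$$A^+_s=C\{\max(k,l-s)\geq 0\},\qquad B^+=C\{k\geq 0\}=CF^+(Y,\spinc).$$
Let $v_s\colon A^+_s\to B^+$ be the projection. Let
$h_s\colon A^+_s\to B^+$ be the composite of the projection to
$C\{l\geq s\}$, the shift $U^s$, and the equivalence
$C\{l\geq 0\}\to C\{k\geq 0\}$ given by change of basepoint (recalled in
Subsection~\ref{subsec:KnotComplexes}). For integers $p$, $q$, $i$, let
$\Xp_{i,p/q}$ be the mapping cone of
$$\bigoplus_{n\in\Z}\bigl(n,A^+_{\lfloor (i+pn)/q\rfloor}\bigr)
\longrightarrow\bigoplus_{n\in\Z}(n,B^+),\qquad
(n,a)\mapsto (n,v(a))+(n+1,h(a)).$$

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.1]{RatSurg}}]
\label{thm:Main}
Suppose that $K\subset Y$ is null-homologous, and that $p$ and $q$ are
non-zero and coprime. There is an identification
$\SpinC(Y_{p/q}(K))\cong\SpinC(Y)\times\Z/p\Z$ for which
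$$HF^+(Y_{p/q}(K),(\spinc,i))\cong H_*(\Xp_{i,p/q})$$
as relatively graded $\Z[U]$-modules, for all $\spinc$ and $i$.
\end{theorem}

As usual, the relative gradings take values in $\Z$ if $c_1(\spinc)$ is
torsion, and in a cyclic group otherwise. The hypothesis $p\neq 0$ is
implicit in~\cite{RatSurg}; without it the statement fails for the
unknot. Since the cone is unchanged when $p$, $q$ and $i$ are all
negated, we assume that $q>0$.

\subsection{The idea of the proof}

The surgery curve and the meridian lie in a punctured torus inside the
Heegaard surface. Lift the first to a line $\gamma$ in the plane, and the
second to a family of vertical lines $b_n$. The union of these lines is a
tree. The same tree is also a union of {\em staircases} $S_n$, no two of
which share an edge: $S_n$ climbs $b_n$ until it meets $\gamma$, follows
$\gamma$ to $b_{n+1}$, and then climbs $b_{n+1}$. We approximate $S_n$ by
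a lift $\delta_n$ of a curve of large integral slope, as in
Figure~\ref{fig:Tree}. The Floer complex of $\delta_n$ is equivalent to
one of the $A^+_s$. The two decompositions of the tree match the
generators in the middle of
$$CF(\gamma)\longrightarrow\bigoplus_n CF(\delta_n)
\longrightarrow\bigoplus_n CF(b_n)$$
with the generators at the two ends, and matched generators are joined by
small triangles. Thus the sequence is short exact to leading order, and
the theorem follows.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=2.6,yscale=0.6]
\foreach \n in {-1,0,1}{\foreach \e in {-3,...,4}{
  \node at (\n,\e) {\tiny$\bullet$};}}
\foreach \t in {-1.5,-0.5,0.5,1.5}{\draw (\t,-4.2)--(\t,5.2);}
\draw (-1.75,-1.25)--(1.75,2.25) node[right]{$\gamma$};
\foreach \n in {-1,0,1}{
  \draw[very thick,rounded corners=3pt,shift={(\n,\n)}]
  (-0.52,-2.9)--(-0.43,-0.2)--(0.43,1.2)--(0.52,3.9);}
\node[below] at (-0.5,-4.2) {$b_n$};
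\node[below] at (0.5,-4.2) {$b_{n+1}$};
\node at (0.33,2.5) {$\delta_n$};
\node at (-0.74,1.5) {$\delta_{n-1}$};
\node at (1.26,3.5) {$\delta_{n+1}$};
\end{tikzpicture}
\caption{\label{fig:Tree}{\bf The tree and the staircases.}
Each dot stands for a lift of the pair of basepoints $z$, $w$.}
\end{figure}

\subsection{Relation to earlier work}

The proof in~\cite{RatSurg} converts a rational surgery into a Morse
surgery by a connected sum formula. It then follows~\cite{IntSurg},
combining the large surgery theorem with an exact triangle with twisted
coefficients, truncations of the complexes, and estimates on gradings.
The most economical later proof known to us is Zemke's~\cite{Zemke}. It
avoids large surgeries and truncations by proving an equivalence in the
Fukaya category of the torus, between a longitude and a cone of two
meridians carrying completed local systems of infinite rank. That proof
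is for Morse surgeries with coefficients in $\Z/2\Z$. It also covers
links and homologically essential knots, which we do not consider.

The argument here uses no exact triangle, local systems, completions,
truncations, grading estimates or connected sums. It treats all slopes at
once, and the only polygons which have to be counted are small triangles.

Three of its ingredients are borrowed. Running one attaching circle along
the union of two others, so that triangle maps form a short exact
sequence to leading order, is the device of the first proof of the
surgery exact sequence~\cite[Section~9]{HolDiskTwo}.
Proposition~\ref{prop:Large} is the large surgery theorem of~\cite{Knots}
and~\cite{Rasmussen}, and the proof we include is essentially theirs. The
picture of lines passing between columns of punctures comes from the
theory of immersed curves, see~\cite{HRW} and
especially~\cite{Hanselman}, where the surgery formula is an input. What
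we add is the use of a separate large surgery for each $n$, arranged
along a tree, so that the short exact sequence produces the infinite
mapping cone itself.

\subsection{Organization}

Section~\ref{sec:Prelim} associates complexes to lines in the plane, and
lists the foundational results we use. Section~\ref{sec:Cancel} contains
the cancellation argument. We apply it to large surgeries in
Section~\ref{sec:Large}, and to the tree in Section~\ref{sec:Surgery}. In
Section~\ref{sec:Proof}, we read off Theorem~\ref{thm:Main} and the Morse
surgery formula.

\section{Preliminaries}
\label{sec:Prelim}

Until Section~\ref{sec:Proof}, we assume only that $K$ is rationally
null-homologous. Let $\mu$ be its meridian, and measure slopes with
respect to a longitude $\lambda$. The kernel of
$\Z\lambda\oplus\Z\mu\to H_1(Y-K)$ is infinite cyclic, of some finite
slope $r_0$. Fix a slope $p/q\neq r_0$ with $q>0$, and an integer $i$.

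\subsection{Heegaard diagrams}

Choose a doubly-pointed Heegaard diagram
$(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ for $K$ in which
$\beta_g$ is the meridian, and $z$ and $w$ are the ends of a short arc
$zw$ which crosses $\beta_g$ once and meets no other attaching circle.
Draw $\lambda$ so that it meets $\beta_g$ once and misses the other
$\beta_j$. We identify a closed neighborhood $T^\circ$ of
$\beta_g\cup\lambda$ with the complement of a small disk, the {\em hole},
in $T=\R^2/\Z^2$. We choose the coordinates $(t,u)$ so that
$$\beta_g=\{t=0\},\qquad z=(-\varepsilon,0),\qquad w=(\varepsilon,0),$$
and so that replacing $\beta_g$ by a curve of slope $r$ gives a diagram
for $Y_r(K)$. A bar denotes projection from $\R^2$ to $T$.

Let $c(t)=(pt+i+\frac12)/q$, and define
$$\gamma=\{u=c(t)\},\quad b_n=\{t=n-\tfrac12\},\quad m_n=\{t=n\},\quad
\Gamma=\gamma\cup\bigcup_{n\in\Z} b_n.$$
The $b_n$ project to a single circle $\bar b$, and the $m_n$ project to
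$\beta_g$. Since $c(n)$ is never an integer, $\bar\gamma$ misses the
origin. We place the hole away from $\bar\gamma$, $\bar b$ and $\beta_g$.
We assume that the $\alpha$-circles are transverse to these three circles
and miss their crossings, and we take $\varepsilon$ small once the
$\alpha$-circles are fixed.

The classes of $\beta_1,\dots,\beta_{g-1},\bar\gamma,\bar b$ are linearly
independent in $H_1(\Sigma)$. Hence, by winding the $\alpha$-circles as
in~\cite[Sections 5 and 8]{HolDisk}, we can arrange weak admissibility:
\begin{itemize}
\item[(A)] A non-negative two-chain with $n_w=0$, whose boundary is a
linear combination of the $\alpha$-circles and
$\beta_1,\dots,\beta_{g-1},\bar\gamma,\bar b$, is zero.
\end{itemize}
Winding also lets us assume that any given $\SpinC$ structure on $Y$ is
represented by an intersection point.

\subsection{Lines and their complexes}

Fix thin closed annuli $N_j\supset\beta_j$ for $j<g$. A {\em
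configuration} is a point $\x=\{x_1,\dots,x_g\}\in\T_\alpha$, with
$x_j\in N_j$ for $j<g$ and $x_g\in T^\circ$, together with a lift of
$x_g$ to $\R^2$. We call this lift the {\em position} of $\x$, and write
$u(\x)$ for its height.

Given configurations $\x$ and $\y$, go from one to the other by a path in
$\T_\alpha$. Return by paths in the $N_j$, together with the projection
to $T^\circ$ of a path between the two positions. The resulting cycle has
a well-defined class
$$\epsilon(\x,\y)\in
H_1(\Sigma)/\langle\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_{g-1}\rangle
=H_1(Y-K).$$
Translating a position by $(d,e)\in\Z^2$ changes this class by
$\pm(d\lambda+e\mu)$. Call $\x$ and $\y$ equivalent if
$\epsilon(\x,\y)=0$, and fix an equivalence class $\Class$.

The points of $\T_\alpha$ underlying configurations form a compact set,
and $\epsilon$ is locally constant. Moreover, two positions in $\Class$
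of the same point differ by a vector of slope $r_0$. So there is a
constant $G$ such that all positions in $\Class$ lie in the strip
\begin{equation}
\label{eq:Strip}
|u-r_0t|<G.
\end{equation}

By a {\em line} we mean a lift $L\subset\R^2$, not necessarily straight,
of an essential embedded circle $\bar L\subset T^\circ$ of slope
different from $r_0$. We require $\bar L$ to be transverse to the
$\alpha$-circles, and to miss $zw$ unless $\bar L=\beta_g$. Let $\T_L$ be
the product of $\bar L$ with small exact translates of
$\beta_1,\dots,\beta_{g-1}$. Three sets of translates suffice: the first
for $\gamma$, the third for vertical lines, and the second for all other
lines. We put them in the standard position of~\cite[Section~9]{HolDisk}.
Thus, in each $N_j$, any two translates meet twice and bound two bigons;
and the three intersection points of top degree span an embedded
triangle, which is the only non-negative triangle in $N_j$ with these
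corners.

Let $CF(L)$ be the subgroup of $CF^+(\T_\alpha,\T_L,w)$ generated by
those $[\x,k]$, $k\geq0$, for which $\x$ has a position on $L$ belonging
to $\Class$. This position is unique, because the slope of $L$ is not
$r_0$.

Consider a Whitney polygon for $(\T_\alpha,\T_{L_1},\dots,\T_{L_r})$,
whose corners on $\T_\alpha$ are $\x$ and $\y$. Its boundary along
$\bar L_1,\dots,\bar L_r$ runs from $x_g$ to $y_g$. We call this the {\em
path} of the polygon, and always remove any backtracking from it. If
$\x\in\Class$, we lift the path so that it starts at the position of
$\x$. Its endpoint is then a position of $\y$ in $\Class$, since the
domain of the polygon is a null-homology of $\epsilon(\x,\y)$. In
particular, $CF(L)$ is a direct summand of the Floer complex. As
$\epsilon$ vanishes on its generators, it is the summand of a single
$\SpinC$ structure on the surgered manifold.

With our coordinates, {\em domains lie to the right of their paths}. This
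is a matter of orientation conventions, which can be checked on the
unknot. There $\alpha$ is horizontal, and the slopes $(0,1,\infty)$
describe the negative definite cobordism from $+1$ surgery to $S^3$, whose
map is non-zero. So the triangle with corners $(0,0)$, $(1,1)$, $(1,0)$
is holomorphic, and it lies to the right of its path. Consequently, if the
lifted path of a polygon runs along $m_n$ from height $u_0$ to height
$u_1$, and otherwise lies on lines which miss $zw$, then
\begin{equation}
\label{eq:Basepoints}
n_z-n_w=\lfloor u_0\rfloor-\lfloor u_1\rfloor.
\end{equation}

\subsection{Holomorphic triangles}

Suppose that lines $L$ and $L'$ of different slopes cross exactly once,
at $P$. Then $\bar P$ and the points of top degree in the $N_j$ form a
cycle $\Theta_{LL'}\in\T_L\cap\T_{L'}$. Call a polygon {\em lifted} if
its lifted path passes from each line to the next at their crossing
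point. Define $F_{LL'}\colon CF(L)\to CF(L')$ by
$$F_{LL'}[\x,k]=\sum_{\y}\sum_\psi\#\Mod(\psi)\cdot[\y,k-n_w(\psi)],$$
where $\psi$ runs over the lifted triangles of Maslov index zero in
$\pi_2(\x,\Theta_{LL'},\y)$.

Two lifted polygons with the same corners have the same path. They
therefore differ by a two-chain bounded by $\alpha$-circles and
translates of $\beta_1,\dots,\beta_{g-1}$. It follows that the lifted
triangles constitute one $\SpinC$ structure, and, by (A), that counts of
lifted polygons with given corners and given $n_w$ are finite.

We orient moduli spaces coherently as in~\cite{HolDisk}, in such a way
that the two bigons in each $N_j$ cancel; see also~\cite{AM}. If
$b_1(Y)>0$, we fix an orientation system for $Y$ and give the surgered
manifolds the compatible ones. We will never need the sign of a count.
We use the following foundational facts, from~\cite[Sections
7--9]{HolDisk} and~\cite[Section~4]{HolDiskFour}. All maps and homotopies
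are $\Z[U]$-equivariant and homogeneous.

\begin{itemize}
\item[(F1)] Holomorphic polygons have non-negative domains, and $F_{LL'}$
is a chain map.
\item[(F2)] ({\em Associativity.}) Counting quadrilaterals gives a
homotopy from the composite of two triangle maps to the triangle map
whose corner is the product of the two corners.
\item[(F3)] ({\em Invariance.}) An isotopy of $\bar L$ in $T-\{w\}$ is
realized on $\Sigma$ by isotopies and handleslides, the latter occurring
when $\bar L$ sweeps across the hole. These moves induce a homotopy
equivalence from $CF(L)$ to the complex of the line at the end of the
lifted isotopy. If $\bar L$ and $\bar L'$ meet exactly once throughout an
isotopy of either, then $F_{LL'}$ is the map of a two-handle cobordism in
a fixed $\SpinC$ structure, and the equivalence commutes with it up to
sign and homotopy. The same holds with $z$ in place of $w$.
\end{itemize}

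A triangle is {\em small} if its domain consists of an embedded triangle
in each $N_j$ and the projection to $T^\circ$ of an embedded triangle in
$\R^2$, all with convex corners. For the split complex structure, a
holomorphic representative is a $g$-tuple of holomorphic maps onto these
triangles. By the Riemann mapping theorem there is exactly one, and it is
regular of index zero. So $\#\Mod=\pm1$, and this persists for every
generic perturbation provided that no non-constant disk can split off.

\begin{lemma}
\label{lemma:Compose}
Suppose that $L$, $L'$, $L''$ carry the first, second and third sets of
translates, and cross pairwise once. Suppose that the triangle $\Delta$
which they bound projects into $T^\circ-\{w\}$, and lies to the right of
the path along $L'$ from $L\cap L'$ to $L'\cap L''$. Then counting lifted
quadrilaterals gives a homotopy
$F_{L'L''}\circ F_{LL'}\simeq\pm F_{LL''}$.
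\end{lemma}

\begin{proof}
By (F2), we must count the triangles
$\psi\in\pi_2(\Theta_{LL'},\Theta_{L'L''},\Theta)$ of index zero which
can break off from a lifted quadrilateral. The boundary of $\psi$ in $T$
is null-homologous, so it lifts to a loop, which must be
$\partial\Delta$. Hence $\psi$ is the sum of the small triangle
determined by $\Delta$, a chain supported in the $N_j$, and
$n_w(\psi)\cdot[\Sigma]$. Its index is $2n_w(\psi)$ plus the number of
annuli in which $\Theta$ is not the point of top degree. If $\psi$ is
non-negative, it follows that $n_w(\psi)=0$ and $\Theta=\Theta_{LL''}$,
and hence that $\psi$ is the small triangle. This contains no bigon, so
it contributes $\pm1$.
\end{proof}

\subsection{The knot complexes}
\label{subsec:KnotComplexes}

For a generator $\x$ of $CF(m_n)$, put
$e(\x)=\lfloor u(\x)\rfloor-\lfloor c(n)\rfloor$. Let $A(n)$ be the
complex generated by the triples
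$$[\x,k,l]\quad\text{with}\quad l-k=e(\x)\quad\text{and}\quad
\max(k,l)\geq0.$$
A disk lowers $k$ by $n_w$ and $l$ by $n_z$; this respects the first
condition, by Equation~\eqref{eq:Basepoints}.

Sliding $\beta_g$ to the left until it reaches $\bar b$ avoids $w$, and
carries $m_n$ to $b_n$. Sliding it to the right avoids $z$, and carries
$m_n$ to $b_{n+1}$. Let $\varphi_w$ and $\varphi_z$ be the equivalences
which (F3) associates to these two isotopies, with basepoints $w$ and $z$
respectively. The complex of $\bar b$ is the same for both basepoints.
The composite $\varphi_w^{-1}\circ\varphi_z$, which takes $\beta_g$ the
long way around the torus, is the usual change of basepoint equivalence,
cf.~\cite[Section~7]{HolDisk}. Define
\begin{align*}
v&\colon A(n)\to CF(b_n), & v[\x,k,l]&=\varphi_w[\x,k],\\
h&\colon A(n)\to CF(b_{n+1}), & h[\x,k,l]&=\varphi_z[\x,l].
\end{align*}

The mapping cone of a chain map $D$ is given the differential
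$(a,b)\mapsto(\partial a,Da-\partial b)$.

\section{Cancellation along a tree}
\label{sec:Cancel}

In this section, $\Lambda$ denotes either the tree $\Gamma$ or one of the
lines $m_n$. We construct a partial order which plays the role of the
area filtration of~\cite{HolDiskTwo}.

A {\em state} is a configuration in $\Class$ with $x_j\in\beta_j$ for
$j<g$, and with position on $\Lambda$. A {\em domain} from a state $\x$
to a state $\y$ is a two-chain in $\Sigma$ whose boundary is like that of
a Whitney disk, except that the arc on $\beta_g$ is replaced by the
projection of the unique arc in $\Lambda$ between the two positions. Note
that $\x$ and the domain determine $\y$. Indeed, the $\alpha$-boundary
determines the point of $\T_\alpha$, and the integrals of $dt$ and $du$
over the projected arc determine the position.

For integers $k$ and $k'$, write $(\x,k)\succeq(\y,k')$ if there is a
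non-negative domain from $\x$ to $\y$ with $n_w=k-k'$.

\begin{lemma}
\label{lemma:Order}
The relation $\succeq$ is a partial order. Given $(\x,k)$ and $k_0$,
there are only finitely many $(\y,k')\preceq(\x,k)$ with $k'\geq k_0$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is a tree, the sum of domains from $\x$ to $\y$ and from
$\y$ to $\y'$ is a domain from $\x$ to $\y'$. This gives transitivity. If
$(\x,k)\succeq(\y,k')\succeq(\x,k)$, then the sum of the two domains is
non-negative, has $n_w=0$, and is bounded by $\alpha$-circles and
$\beta_1,\dots,\beta_{g-1}$. It vanishes by (A). So both domains vanish,
and $(\x,k)=(\y,k')$.

For the second claim, note that $k_0\leq k'\leq k$. There are only
finitely many states on $m_n$, so let $\Lambda=\Gamma$. Fix $k'$, the
point of $\T_\alpha$ underlying $\y$, and, if $\y$ lies on some $b_n$,
the residue of $n$ modulo $q$. There are finitely many such choices. Two
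domains with the same data differ by a chain with $n_w=0$, bounded by the
circles in (A). An infinite set of vectors with non-negative integer
entries contains two comparable elements, so (A) allows only finitely
many of these domains to be non-negative.
\end{proof}

\begin{lemma}
\label{lemma:Cancel}
Let $Z$ be a chain complex freely generated by elements $a_\sigma$ and
$a'_\sigma$, where the label $\sigma$ runs over a set of pairs $(\x,k)$
with $k$ bounded below. Suppose that $\partial a_\sigma$ and
$\partial a'_\sigma$ involve only labels $\preceq\sigma$, and that
$a'_\sigma$ has coefficient $\pm1$ in $\partial a_\sigma$. Then $Z$ is
acyclic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:Order}, each cycle lies in the subcomplex spanned by
a finite, downward closed set of labels. Refine the order on this set to
a total order. This filters the subcomplex by complexes whose successive
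quotients have rank two and are acyclic.
\end{proof}

To verify these hypotheses, let $N$ be the union of the $N_j$ with a thin
regular neighborhood of $\bar\Lambda$, so that the $\alpha$-circles cross
$N$ in short transverse arcs. For $\Lambda=\Gamma$, we take $N$ disjoint
from $zw$. For $\Lambda=m_n$, we use the neighborhood
$\{|t|\leq3\varepsilon\}$.

Suppose that the lifted path of a polygon stays in the corresponding thin
neighborhood of $\Lambda$. Collapse $N$ onto its core, contracting the
$\alpha$-arcs. The two corners on $\T_\alpha$ become states, and the
domain of the polygon becomes a domain between them, which we call the
{\em shadow}. The multiplicities outside $N$ are unchanged. Therefore
{\em the shadow of a holomorphic polygon is non-negative}.

If a line $L$ runs along $\Lambda$ past a state $\x$, let
$\x_L\in\T_\alpha\cap\T_L$ be the nearest intersection point.

\begin{lemma}
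\label{lemma:Nearest}
Suppose that $L$ and $L'$ cross once, and run side by side along
$\Lambda$ from a state $\x$ to their crossing, with $L'$ on the right.
Then there is a small lifted triangle $\psi_\x$ from $\x_L$ to $\x_{L'}$,
supported in $N$, with $\#\Mod(\psi_\x)=\pm1$. No other lifted triangle
with the same corners and the same $n_w$ is non-negative.
\end{lemma}

\begin{proof}
The lines and the $\alpha$-arc through the position of $\x$ bound a thin
triangle in the plane, which lies to the right of its path. In $N_j$, the
$\alpha$-arc through $x_j$ cuts one of the two bigons into two triangles,
and we take the one containing the point of top degree. These pieces form
$\psi_\x$.

Suppose that $\psi_\x+Q$ is another non-negative lifted triangle, with
$n_w(Q)=0$. Then $Q$ is bounded by $\alpha$-circles and translates of the
$\beta_j$, $j<g$, and it is non-negative outside $N$. By (A), it is
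supported in the $N_j$. In each of them it is a multiple of the
difference of the two bigons. Since $\psi_\x$ covers neither bigon
entirely, $Q=0$.

Finally, no non-constant disk can split off from $\psi_\x$. A disk with
an edge on $\T_\alpha$ would have zero shadow, and so would be constant.
A disk at the third corner would cover an entire bigon.
\end{proof}

\section{Large surgeries}
\label{sec:Large}

We now construct the lines $\delta_n$, and identify their complexes.

Fix $n$, and choose $M>0$ so that $M+p/q$ is an integer. Let
$\rho\colon\R\to\R$ be a smooth odd function with $\rho'>0$ and
$\rho(t+1)=\rho(t)+M$. The graph
\begin{equation}
\label{eq:Graph}
u=c(t)+\rho(t-n)
\end{equation}
projects to an embedded circle of slope $M+p/q$. It crosses each vertical
line once, and crosses $\gamma$ only at $(n,c(n))$. We have
$\rho(\frac12)=M/2$, and $|\rho(t)|\geq M|t|/3$ for $|t|\geq\frac12$. So
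if $M$ is large, the graph lies far below the strip~\eqref{eq:Strip} for
$t\leq n-\frac12$, and far above it for $t\geq n+\frac12$. We fix such an
$M$, which may depend on $n$, and consider two shapes for $\rho$.

The line $\delta_n$ is obtained by taking $\rho$ very small on
$[-\frac12,\frac12]$ except very near the endpoints, where it is steep.
Between $b_n$ and $b_{n+1}$, this line runs along the staircase $S_n$, as
in Figure~\ref{fig:Tree}. It passes alongside the whole of the part of
$S_n$ in the strip. Hence the intersection points generating
$CF(\delta_n)$ are exactly the $\x_{\delta_n}$, where $\x$ is a state on
$S_n$.

The line $\delta'_n$ is obtained by taking $\rho$ very small on
$[0,\varepsilon]$, and then so steep that $\rho(2\varepsilon)>M/2-1$,
keeping the graph away from the hole. Within the strip, this line runs
along $m_n$. Hence the intersection points generating $CF(\delta'_n)$ are
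exactly the $\x_{\delta'_n}$, where $\x$ is a state on $m_n$.

\begin{prop}
\label{prop:Large}
There is a quasi-isomorphism $\Psi_n\colon CF(\delta_n)\to A(n)$ with
$$v\circ\Psi_n\simeq\pm F_{\delta_nb_n}\qquad\text{and}\qquad
h\circ\Psi_n\simeq\pm F_{\delta_nb_{n+1}}.$$
\end{prop}

\begin{proof}
Write $\delta'=\delta'_n$. Define a chain map
$\Psi'\colon CF(\delta')\to A(n)$ by counting the same triangles as in
$F_{\delta'm_n}$, but recording both basepoints:
$$\Psi'[\x,k]=\sum_\y\sum_\psi\#\Mod(\psi)\cdot
[\y,k-n_w(\psi),k-n_z(\psi)].$$
This makes sense because $n_w(\psi)-n_z(\psi)=e(\y)$, by
Equation~\eqref{eq:Basepoints}. We show that its mapping cone is acyclic,
using $\Lambda=m_n$.

Lemma~\ref{lemma:Nearest} applies to $(\delta',m_n)$ at every state $\x$.
If $\x$ is above the crossing, then $e(\x)\geq0$ and $\psi_\x$ misses
$z$. If it is below, then $e(\x)\leq0$ and $\psi_\x$ misses $w$. In both
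cases, $n_w(\psi_\x)=\max(0,e(\x))$. For $\sigma=(\x,k)$, set
$$a_\sigma=[\x_{\delta'},k+n_w(\psi_\x)],\qquad
a'_\sigma=[\x_{m_n},k,k+e(\x)].$$
Each of these is a generator precisely when $k+\max(0,e(\x))\geq0$. So we
have divided the generators of the cone into pairs, and by
Lemma~\ref{lemma:Nearest}, $a'_\sigma$ has coefficient $\pm1$ in
$\partial a_\sigma$.

Consider a holomorphic polygon counted in the differential, from a
generator labelled $(\x,k)$ to one labelled $(\y,k')$. Subtract $\psi_\x$
from its domain if it starts at $\x_{\delta'}$, and add $\psi_\y$ if it
ends at $\y_{\delta'}$. This removes its boundary on $\bar\delta'$ and
changes nothing outside $N$, so the result agrees with the shadow away
from the $N_j$. By our choice of labels, the result has $n_w=k-k'$. Thus
$(\x,k)\succeq(\y,k')$, and Lemma~\ref{lemma:Cancel} shows that $\Psi'$
is a quasi-isomorphism.

Linear interpolation between the two functions $\rho$ is an isotopy from
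$\delta_n$ to $\delta'$ through graphs~\eqref{eq:Graph} whose projections
miss $zw$. It induces an equivalence
$E\colon CF(\delta_n)\to CF(\delta')$, which is the same for both
basepoints. Let $\Psi_n=\Psi'\circ E$. By definition,
$v\circ\Psi_n=\varphi_w\circ F_{\delta'm_n}\circ E$, and by (F3) this is
homotopic to $\pm F_{\delta_nb_n}$. The same argument with the basepoint
$z$ gives $h\circ\Psi_n\simeq\pm F_{\delta_nb_{n+1}}$.
\end{proof}

\section{The surgery formula}
\label{sec:Surgery}

In terms of lines, the surgery formula reads as follows.

\begin{theorem}
\label{thm:Lines}
There is a quasi-isomorphism of relatively graded $\Z[U]$-complexes from
$CF(\gamma)$ to the mapping cone of
$$v+h\colon\bigoplus_{n\in\Z}A(n)\longrightarrow\bigoplus_{n\in\Z}CF(b_n).$$
\end{theorem}

We prove this first with $CF(\delta_n)$ in place of $A(n)$. From now on,
$\Lambda=\Gamma$.

Let $f_n=F_{\gamma\delta_n}$. The lines $\gamma$ and $\delta_n$ bound a
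thin triangle with $b_n$, and another with $b_{n+1}$, and both satisfy
the hypotheses of Lemma~\ref{lemma:Compose}. So we can choose the signs
in $v'_n=\pm F_{\delta_nb_n}$ and $h'_n=\pm F_{\delta_nb_{n+1}}$ in such a
way that
$$v'_n\circ f_n\simeq F_{\gamma b_n},\qquad
h'_n\circ f_n\simeq-F_{\gamma b_{n+1}}.$$
Adding two of these homotopies, we obtain a map
$H_n\colon CF(\gamma)\to CF(b_n)$, which counts lifted quadrilaterals,
with
\begin{equation}
\label{eq:Homotopy}
v'_n\circ f_n+h'_{n-1}\circ f_{n-1}=\partial H_n+H_n\partial.
\end{equation}
Let $D'\colon\bigoplus_nCF(\delta_n)\to\bigoplus_nCF(b_n)$ be the sum of
all the $v'_n$ and $h'_n$.

\begin{prop}
\label{prop:Exact}
The map $\Phi=(\sum_nf_n,\sum_nH_n)$ is a well-defined quasi-isomorphism
from $CF(\gamma)$ to the mapping cone of $D'$.
\end{prop}

\begin{proof}
Every generator of $CF(\gamma)$, $CF(\delta_n)$ or $CF(b_n)$ has the form
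$[\x_L,k]$, for a state $\x$ on $\Gamma$ and an integer $k\geq0$. Give it
the label $(\x,k)$. The polygons counted by the differentials and by
$f_n$, $v'_n$, $h'_n$, $H_n$ have paths which run along $\Gamma$, because
they use only the part of each $\delta_n$ between $b_n$ and $b_{n+1}$.
Since $w\notin N$, each has the same $n_w$ as its shadow. So all these
maps carry a generator labelled $\sigma$ to generators with labels
$\preceq\sigma$.

By Lemma~\ref{lemma:Order}, it follows that only finitely many $f_n$ and
$H_n$ are non-zero on a given generator. Thus $\Phi$ is well-defined, and
it is a chain map by Equation~\eqref{eq:Homotopy}. Its mapping cone has
underlying group
$$Z=CF(\gamma)\oplus\bigoplus_nCF(\delta_n)\oplus\bigoplus_nCF(b_n).$$

No state lies at a vertex of $\Gamma$. So each state lies on exactly one
staircase, and on exactly one of the lines $\gamma$, $b_n$. Each label
$\sigma=(\x,k)$ therefore belongs to exactly two generators of $Z$,
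namely $a_\sigma=[\x_L,k]$ and $a'_\sigma=[\x_{L'},k]$, where
$$(L,L')=\begin{cases}
(\gamma,\delta_n)&\text{if $\x$ is on $\gamma$, between $b_n$ and $b_{n+1}$,}\\
(\delta_n,b_n)&\text{if $\x$ is on $b_n$, below $\gamma$,}\\
(\delta_n,b_{n+1})&\text{if $\x$ is on $b_{n+1}$, above $\gamma$.}
\end{cases}$$
In each case $L$ and $L'$ run side by side from $\x$ to their crossing,
with $L'$ on the right (see Figure~\ref{fig:Tree}), and the component of
the differential from $CF(L)$ to $CF(L')$ is $\pm F_{LL'}$. The triangle
$\psi_\x$ of Lemma~\ref{lemma:Nearest} has $n_w=0$. So $a'_\sigma$ has
coefficient $\pm1$ in $\partial a_\sigma$, and $Z$ is acyclic by
Lemma~\ref{lemma:Cancel}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:Lines}.}
The maps $\Psi_n$ of Proposition~\ref{prop:Large}, the accompanying
homotopies, and the identity maps of the $CF(b_n)$ define a chain map
from the cone of $D'$ to the cone of a map
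$\bigoplus_nA(n)\to\bigoplus_nCF(b_n)$ with components $\pm v$ and
$\pm h$. It is a quasi-isomorphism by the five lemma. The summands of the
latter cone are arranged in an infinite zigzag
$$\cdots\longrightarrow CF(b_n)\longleftarrow A(n)\longrightarrow
CF(b_{n+1})\longleftarrow A(n+1)\longrightarrow\cdots,$$
so we can remove the signs by negating summands one at a time, working
outwards from $A(0)$. Composing with $\Phi$ gives the required
quasi-isomorphism.

It remains to compare gradings. Normalize those of $CF(\delta_n)$ and
$CF(b_n)$ so that $f_n$ and $F_{\gamma b_n}$ have degree zero, as
computed from the Maslov index. The small triangle in
Lemma~\ref{lemma:Compose} has index zero and $n_w=0$. By additivity of
the index, $v'_n$ and $h'_n$ then have degree zero, while $H_n$ has
degree one. Grade $A(n)$ so that $\Psi_n$ has degree zero; then $v$ and
$h$ have degree zero, and the homotopies of
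Proposition~\ref{prop:Large} have degree one. In the cones, the grading
of $CF(b_n)$ is lowered by one. Hence both quasi-isomorphisms preserve
degree.
\qed

\section{The proof of Theorem~\ref{thm:Main}}
\label{sec:Proof}

All that is left is to translate the notation.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:Main}.}
Let $\lambda$ be the Seifert longitude, so that $r_0=0$. Choose an
intersection point $\x$ representing $\spinc$, give it the position on
$m_0$ with $\lfloor u(\x)\rfloor=A(\x)$, and let $\Class$ be its class.
A disk from $\x$ to $\y$ has $n_z-n_w=A(\x)-A(\y)$. So
Equation~\eqref{eq:Basepoints} shows that $\lfloor u(\y)\rfloor=A(\y)$
for all generators $\y$ of $CF(m_0)$. The same holds on every $m_n$,
since $\lambda=0$ in $H_1(Y-K)$ and hence $\Class$ is invariant under
horizontal translation. Now let
$$s=\lfloor c(n)\rfloor=\left\lfloor\frac{i+pn}{q}\right\rfloor.$$
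The map $[\y,k,l]\mapsto[\y,k,l+s]$ identifies $A(n)$ with $A^+_s$. The
equivalence $\varphi_w$ identifies $B^+$ with each $CF(b_n)$, and $v$ and
$h$ then become $v_s$ and $h_s$, up to homotopy. Thus the cone in
Theorem~\ref{thm:Lines} is homotopy equivalent to $\Xp_{i,p/q}$.

On the other side, $CF(\gamma)$ is the complex $CF^+$ of $Y_{p/q}(K)$ in
a single $\SpinC$ structure, which we name $(\spinc,i)$. As $i$ varies,
$\gamma$ runs through all the lifts of one circle. Translating $\gamma$
by $(d,e)$ changes $i$ by $qe-pd$, and changes the $\SpinC$ structure by
$\pm e\mu$. Since $\mu$ has order $|p|$ in $H_1(Y_{p/q}(K))$, the residue
of $i$ modulo $p$ parametrizes an orbit of $\mu$ affinely. The quotient
of $H_1(Y_{p/q}(K))$ by $\mu$ is $H_1(Y)$, where $\epsilon$ measures the
difference between two choices of $\spinc$. So these orbits correspond
bijectively to $\SpinC(Y)$, and we obtain the identification in the
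statement.
\qed

\subsection{The case of $\widehat{HF}$}

Multiplication by $U$ is surjective on both complexes in
Theorem~\ref{thm:Lines}. By the five lemma, the quasi-isomorphism
restricts to one between the kernels of $U$. This is the surgery formula
for $\widehat{HF}$.

\subsection{Morse surgeries}

Theorem~\ref{thm:Lines} also contains the formula from which
Theorem~\ref{thm:Main} is deduced in~\cite{RatSurg}. Let $K$ be
rationally null-homologous. Relative $\SpinC$ structures form an affine
space $\underline{\SpinC}(Y,K)$ over $H_1(Y-K)$. Each intersection point
$\x$ of the knot diagram determines an element $\underline\spinc(\x)$,
and differences of these elements are represented by the cycles
$\epsilon(\x,\y)$, drawn in the complement of $zw$. Orient $\mu$ so that
$\underline\spinc(\x)-\underline\spinc(\y)=(n_z-n_w)\mu$ for disks from
$\x$ to $\y$, and orient $\lambda$ so that $\lambda+\mu$ has slope $+1$.

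Let $C_\xi$ be generated by the $[\x,k,l]$ with
$\underline\spinc(\x)+(k-l)\mu=\xi$, and put
$A^+_\xi=C_\xi\{\max(k,l)\geq0\}$ and $B^+_\xi=C_\xi\{k\geq0\}$. As
before, projection and change of basepoint give maps
$v\colon A^+_\xi\to B^+_\xi$ and $h\colon A^+_\xi\to B^+_{\xi+\lambda}$.

\begin{theorem}[cf.~{\cite[Theorem 6.1]{RatSurg}}]
Suppose that $\lambda$ has infinite order in $H_1(Y-K)$. There is an
affine identification of $\underline{\SpinC}(Y,K)/\Z\lambda$ with
$\SpinC(Y_\lambda(K))$ for which $HF^+(Y_\lambda(K),[\xi])$ is the
homology of the mapping cone of
$$v+h\colon\bigoplus_{n\in\Z}A^+_{\xi+n\lambda}\longrightarrow
\bigoplus_{n\in\Z}B^+_{\xi+n\lambda}.$$
\end{theorem}

\begin{proof}
The hypothesis says that $r_0\neq0$, so we may take $p=i=0$ and $q=1$.
Whenever $\underline\spinc(\x)=\xi+n\lambda+e\mu$, give $\x$ the position
on $m_n$ with $\lfloor u(\x)\rfloor=e$. By the behavior of $\epsilon$
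under translation, with the sign fixed by
Equation~\eqref{eq:Basepoints}, these are exactly the generators on the
lines $m_n$ which belong to one class $\Class$. For this class,
$A(n)=A^+_{\xi+n\lambda}$, and $\varphi_w$ identifies
$B^+_{\xi+n\lambda}$ with $CF(b_n)$. Changing $\xi$ by an element of
$H_1(Y-K)$ changes the $\SpinC$ structure of $CF(\gamma)$ by its image in
$H_1(Y-K)/\Z\lambda=H_1(Y_\lambda(K))$. The result now follows from
Theorem~\ref{thm:Lines}.
\end{proof}

\end{document}
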